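\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage{typearea}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{addendum}{Addendum to Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\but{\setminus}
\def\w{\bar{\bar\omega}}
\newcommand{\sh}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\lk}{lk}

\begin{document}
\title{Satellites and the parallelogram law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A link invariant is \emph{$k$-satellitable} if passing to a satellite with winding numbers
$p_1,\dots,p_m$ multiplies it by $(p_1\cdots p_m)^k$. Solving a problem of Akhmetiev, Melikhov found
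for each $m\ge3$ an $(m+1)$-satellitable finite type invariant of $m$-component links that is not
determined by the linking numbers. We give a short proof of all parts of his theorem, which uses
no cabling or splicing formula. After a power of the winding number is factored out, the invariant
obeys the parallelogram law as a function of the pattern, and every such function is proportional
to the square of the winding number.

We also express the invariant explicitly through Conway polynomials for all $m$, and show that its
denominator always divides $12$.
\end{abstract}
\maketitle

\section{Introduction}

All links are smooth, oriented and ordered, and lie in $S^3$ unless stated otherwise.
For a link $L=(K_1,\dots,K_m)$ we put $l_{ij}=\lk(K_i,K_j)$ and $[m]=\{1,\dots,m\}$, and we write its
Conway polynomial as $\nabla_L(z)=z^{m-1}\big(c_0(L)+c_1(L)z^2+\dots\big)$.

\subsection{Cableable and satellitable invariants}
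Take disjoint tubular neighborhoods $T_i$ of the $K_i$, and in each $T_i$ a knot homologous to
$p_i[K_i]$. These knots form a \emph{$(p_1,\dots,p_m)$-satellite} $L'$ of $L$. Following \cite{M1}, an invariant
$v$ is \emph{$k$-satellitable}, $k>0$, if
\[v(L')=(p_1\cdots p_m)^k\,v(L)\]
for all such $L$ and $L'$, zero values of the $p_i$ included. It is \emph{$k$-cableable} if this holds
whenever each new component is a $(p_i,q_i)$-cable of $K_i$ with $p_i\ne0$.

Every $\Q$-valued invariant extends to singular links: at each double point one subtracts the
negative resolution from the positive one. The invariant is of \emph{type $n$} if the extension is zero
when there are more than $n$ double points, and of \emph{colored type $n$} if it is zero when there are
more than $n$ self-intersections of components.

\subsection{Akhmetiev's problem}
Suitable products of linking numbers are cableable and of finite type. The question whether there are
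such invariants not determined by the linking numbers comes from P.~M.~Akhmetiev's work on higher analogues of
the helicity of a magnetic field. He proposed an analytic invariant of $3$-component links for this role,
and sought a combinatorial formula for it; see \cite{A1}, \cite{A2} and the history in \cite[\S1.2]{M1}.
S.~A.~Melikhov answered the question as follows.

\begin{mainthm}[Melikhov \cite{M1}]\label{main}
Let $m\ge3$. There is a cableable finite type invariant $\w$ of $m$-component links, with values in $\Q$,
that is not determined by the pairwise linking numbers. It has the following properties.

(a) It is $(m+1)$-satellitable.

(b) It has type $1+\frac{m(m+1)}2$ and colored type $1$.

(c) It is a polynomial in $c_0$ and $c_1$ of the link and its proper sublinks.

(d) For $m=3,4$ it is not determined by the proper sublinks.

(e) It cannot be written as a link homotopy invariant plus a type $\frac{m(m+1)}2$ invariant.

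(f) The values of $2^{m-1}\cdot3\,\w$ are integers, and for $m=3$ so are those of $\w$.
\end{mainthm}

Our aim is a simpler proof of this theorem, for the same invariant.

\subsection{The invariant}
Let $\Omega_L$ be the Conway potential function and let
\[\Phi_L(h_1,\dots,h_m)=\Omega_L(e^{h_1/2},\dots,e^{h_m/2}).\]
For $m\ge2$ this is a power series, and $\omega(L)$ will denote its coefficient at $h_1\cdots h_m$.
Let $\lambda=\prod_{j<k}l_{jk}$, and let $\lambda_{jk}$ be the same product with the factor $l_{jk}$ left out.
For $j\ne k$ let
\[w_{jk}=\sum l_{ji_1}l_{i_1i_2}\cdots l_{i_{m-2}k},\]
the sum being over all orderings $(i_1,\dots,i_{m-2})$ of $[m]\but\{j,k\}$; for $m=2$ this means
$w_{12}=l_{12}$. We define
\begin{equation}\label{def}
\w(L)=\lambda\,\omega(L)-\sum_{j<k}w_{jk}\Big(\lambda_{jk}\,\omega(K_j,K_k)
+\frac{\lambda}{12}\sum_{i\ne j,k}l_{ij}l_{ik}\Big).
\end{equation}
This expression does not depend on the order of the components. It is taken from \cite[Lemma 11.1]{M1},
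where it is derived from a different definition.

The proof gives a little more than Theorem \ref{main}. For $S\subset[m]$ let $L_S$ be the corresponding
sublink, and for $j\notin S$ let $l_{jS}=\sum_{i\in S}l_{ij}$.

\begin{addendum}
For every $m\ge2$
\begin{equation}\label{explicit}
\omega(L)=\sum_{\varnothing\ne S\subset[m]}(-1)^{m-|S|}
\Big(c_1(L_S)+\frac{c_0(L_S)}{24}\sum_{j\notin S}(l_{jS}^2-1)\Big)\prod_{j\notin S}l_{jS},
\end{equation}
and for every $m\ge3$ the values of $12\,\w$ are integers.
\end{addendum}

Thus \eqref{def} and \eqref{explicit} exhibit the polynomial in (c) for all $m$. In \cite{M1} it is
given in full for $m=3$.

The proofs are arranged as follows.
\begin{itemize}
\item Part (a), which includes cableability, is Theorem \ref{satellites}.
\item Formula \eqref{explicit} is Proposition \ref{conway}. Part (c) and the first half of (b) are
Corollary \ref{type}. Part (f) and the rest of the Addendum are Corollary \ref{integer}.
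\item The second half of (b) is Corollary \ref{colored}, and (d) is Proposition \ref{sublinks}.
\item Part (e) is Proposition \ref{homotopy}. It implies that $\w$ is not determined by the linking
numbers, since these are link homotopy invariants.
\end{itemize}

\subsection{The parallelogram law}
Two knots $A$, $B$ in a solid torus can be fused at a crossing in two ways, giving knots $AB$ and $A\bar B$.
Switching that crossing changes $\Phi$ by a power series, and we look at a part of this series which is
a quadratic form $Q$ in the variables of $A$ and $B$. The skein relation computes $Q(1,\pm1)$, and
the Torres formula computes $Q(1,0)$ and $Q(0,1)$. So the identity
\[Q(1,1)+Q(1,-1)=2Q(1,0)+2Q(0,1)\]
becomes a parallelogram law for $\omega$, with two error terms. The two kinds of corrections in \eqref{def}
cancel these two terms. The resulting exact law shows both that only the winding number of the pattern
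matters and how the invariant depends on it.

\begin{remark}
The proof in \cite{M1} starts from Cimasoni's cabling formula \cite{Ci2}. That formula is rewritten in
the variables $x_i-x_i^{-1}$ by means of Lucas and Fibonacci polynomials and carried through three successive
normalizations of $\Omega_L$. A further argument leads from cables to satellites, and (c) rests on
an enumeration of rooted forests. None of these steps is needed below, and no result of \cite{M1} is assumed.

For $m=3$ a later paper of Melikhov \cite{M2} shows that Akhmetiev's analytic invariant is well defined, and
proves its satellitability by means of Seifert surfaces. That it is of finite type is obtained there from
its expression through Conway polynomials, which again relies on the main computation of \cite{M1}.
\end{remark}

\begin{remark}
What is new here is the argument of \S\S\ref{torus}--\ref{sat} and formula \eqref{explicit}.
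Lemma \ref{lowest} is known; see \cite[Theorem 5.3]{M1} and the references to Traldi, Levine and Buryak there.
In \S\ref{crossing} the crossing change formula, the idea of testing (e) on a singular link, and the examples
for (d) are Melikhov's \cite[\S1.7, \S11]{M1}; we include short proofs. The coefficient $\omega$ also occurs,
up to normalization, in Lescop's surgery formula \cite{Les}. For the parallelogram law on an arbitrary group
see March\'e and Wolff \cite{MW}; only the elementary case of the group $\Z$ arises below.
\end{remark}

\section{Conway potential function}

Recall that $\Omega_L$ has one variable for each component, and is a Laurent polynomial when $m\ge2$. Let
\[\sh u=e^{u/2}-e^{-u/2}=u+\tfrac1{24}u^3+\dots.\]
We use four classical properties of $\Omega_L$, stated here for $\Phi_L$. They go back to Torres \cite{To}
and Conway \cite{Con}, and are proved in \cite{Ha}; see also \cite{Ci1}.

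\begin{theorem}[Torres, Conway, Hartley]\label{basic}
(a) $\sh h\,\Phi_L(h,\dots,h)=\nabla_L(\sh h)$.

(b) Let $L_+$, $L_-$, $L_0$ agree outside a ball, in which they have a positive crossing, a negative
crossing and the oriented smoothing. If all components meeting the ball are given the same variable $s$,
then $\Phi_{L_+}-\Phi_{L_-}=\sh s\,\Phi_{L_0}$.

(c) For $m\ge2$ we have $\Phi_L|_{h_j=0}=\big\langle\sum_{i\ne j}l_{ij}h_i\big\rangle\,\Phi_{L\but K_j}$.

(d) Reversing the orientation of $K_j$ turns $\Phi_L$ into $-\Phi_L(h_1,\dots,-h_j,\dots,h_m)$.
\end{theorem}

\begin{lemma}\label{lowest}
For $m\ge2$ the series $\Phi_L$ has no terms of degree less than $m-2$, and its coefficient at
$\prod_{i\ne j,k}h_i$ is $w_{jk}$.
\end{lemma}

\begin{proof}
For $m=2$, Theorem \ref{basic}(a,c) gives $\Phi_L(h,0)=\sh{l_{12}h}\nabla_{K_1}(\sh h)/\sh h$, whose
constant term is $l_{12}$. Let $m>2$. A monomial of degree at most $m-2$ misses some $h_j$, so its coefficient
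can be read from Theorem \ref{basic}(c). By induction, it is zero if the degree is less than $m-2$, and
for $\prod_{i\ne j,k}h_i$ it is $\sum_{i\ne j,k}l_{ji}\,w_{ik}(L\but K_j)=w_{jk}$.
\end{proof}

\section{Knots in a solid torus}\label{torus}

Let $T$ be a solid torus with oriented core $K$. We draw links in $T$ as diagrams in an annulus.
Consider a diagram of a link $(A,B)$ with a marked crossing between $A$ and $B$. Let $AB$ be the knot obtained
by the oriented smoothing of this crossing, and let $A\bar B$ be obtained in the same way after reversing $B$.
If $A$ and $B$ have winding numbers $p$ and $q$, then $AB$ and $A\bar B$ have winding numbers $p+q$ and $p-q$.
The \emph{defect} of an invariant $f$ of knots in $T$ at the marked crossing is
\[f(AB)+f(A\bar B)-2f(A)-2f(B).\]

\begin{lemma}\label{quadratic}
If all defects of a $\Q$-valued invariant $f$ vanish, then $f(P)=p^2f(K)$ for every knot $P\subset T$ of
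winding number $p$.
\end{lemma}

\begin{proof}
Let knots $P_+$ and $P_-$ differ at one crossing, and let $(A,B)$ be their common oriented smoothing.
At the site of the smoothing push $A$ over $B$ by a second Reidemeister move. Marking one of the two new
crossings gives $AB=P_+$, and marking the other gives $AB=P_-$. In both cases $A\bar B$ is, up to a kink, the
non-oriented smoothing of the original crossing, directed along $A$. Subtracting the two defects, we get
$f(P_+)=f(P_-)$.

Knots in $T$ with equal winding numbers are homotopic, so $f(P)=g(p)$ for some $g\colon\Z\to\Q$.
Now $g(p+q)+g(p-q)=2g(p)+2g(q)$ for all $p$ and $q$. Taking $q=0$ gives $g(0)=0$, and then taking $q=1$
gives $g(p)=p^2g(1)$ by induction in both directions.
\end{proof}

\section{Satellites}\label{sat}

Fix a link $L=(K_1,\dots,K_m)$ with $m\ge2$. Let $J=(K_2,\dots,K_m)$ and let $T$ be a tubular neighborhood
of $K_1$ disjoint from $J$. In this section $l_{jk}$, $w_{jk}$, $\lambda$ and $\lambda_{jk}$ refer to $L$.
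Replacing $K_1$ by a knot in $T$ of winding number $p$ multiplies each $l_{1k}$ by $p$. Hence it has
the following effect, where $j,k>1$:
\begin{equation}\label{scaling}
\begin{gathered}
w_{1k}\mapsto p\,w_{1k},\qquad w_{jk}\mapsto p^2w_{jk},\\
\lambda\mapsto p^{m-1}\lambda,\qquad\lambda_{1k}\mapsto p^{m-2}\lambda_{1k},\qquad
\lambda_{jk}\mapsto p^{m-1}\lambda_{jk}.
\end{gathered}
\end{equation}
Put
\[U=\sum_{k>1}l_{1k}w_{1k},\qquad V=\sum_{1<j<k}l_{1j}l_{1k}w_{jk}.\]

\begin{proposition}\label{law}
Let $A,B\subset T$ have winding numbers $p,q$ and a marked crossing. Let $n+\frac12$ and $n-\frac12$ be the
values of $\lk(A,B)$ in $S^3$ when this crossing is made positive and negative, respectively. Then
\[\omega(AB,J)+\omega(A\bar B,J)-2\omega(A,J)-2\omega(B,J)=npq\,U+p^2q^2\,V.\]
\end{proposition}

\begin{proof}
Let $M_\pm$ be the link $(A,B,J)$ with the marked crossing made positive or negative. Suppressing
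the variables $h_2,\dots,h_m$ of $J$, put
\[\Psi(s,t)=\Phi_{M_+}(s,t)-\Phi_{M_-}(s,t).\]
The coefficient of $\Psi$ at $h_2\cdots h_m$ is a power series in $s,t$; let $Q(s,t)$ be its homogeneous
part of degree $2$. Thus $Q(\alpha,\beta)$ is the coefficient of $\Psi(\alpha s,\beta s)$ at $s^2h_2\cdots h_m$.

By Theorem \ref{basic}(b,d),
\[\Psi(s,s)=\sh s\,\Phi_{(AB,J)}(s),\qquad\Psi(s,-s)=\sh s\,\Phi_{(A\bar B,J)}(s).\]
In the second equation the minus sign from (d) cancels, because reversing $B$ also changes the sign of the
marked crossing. Therefore
\[Q(1,1)=\omega(AB,J),\qquad Q(1,-1)=\omega(A\bar B,J).\]

Next let $u=ns+q\sum_{k>1}l_{1k}h_k$. By Theorem \ref{basic}(c),
\[\Psi(s,0)=\Big(\sh{u+\tfrac s2}-\sh{u-\tfrac s2}\Big)\Phi_{(A,J)}(s)
=4\sinh\tfrac s4\,\cosh\tfrac u2\;\Phi_{(A,J)}(s).\]
So $Q(1,0)$ is the coefficient of $\big(1+\frac18u^2+\dots\big)\Phi_{(A,J)}$ at $sh_2\cdots h_m$.
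By Lemma \ref{lowest} the higher powers of $u$ do not contribute. The square-free terms of $\frac18u^2$ are
$\frac14nq\,l_{1k}\,sh_k$ and $\frac14q^2l_{1j}l_{1k}\,h_jh_k$. By Lemma \ref{lowest} and \eqref{scaling},
the complementary monomials have coefficients $p\,w_{1k}$ and $p^2w_{jk}$ in $\Phi_{(A,J)}$. This gives the first
of the equations
\begin{align*}
Q(1,0)&=\omega(A,J)+\tfrac14(npq\,U+p^2q^2\,V),\\
Q(0,1)&=\omega(B,J)+\tfrac14(npq\,U+p^2q^2\,V),
\end{align*}
and the second follows by exchanging $A$ and $B$. It remains to substitute these four values into
$Q(1,1)+Q(1,-1)=2Q(1,0)+2Q(0,1)$.
\end{proof}

\begin{theorem}\label{satellites}
The invariant $\w$ is $(m+1)$-satellitable.
\end{theorem}

\begin{proof}
We may replace the components one at a time. So by symmetry it suffices to show that
$\w(P,J)=p^{m+1}\w(L)$ for every knot $P\subset T$ of winding number $p$. By \eqref{def} and \eqref{scaling},
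$\w(P,J)=p^{m-1}f(P)$, where
\[f(P)=\lambda\,\omega(P,J)-\sum_{k>1}\lambda_{1k}w_{1k}\,\omega(P,K_k)-\frac{\lambda V}{12}\,p^4-Cp^2\]
and $C$ does not depend on $P$. Here the term with $p^4$ comes from the summands of \eqref{def} with $i=1$,
and $Cp^2$ collects all the summands not otherwise displayed.

Proposition \ref{law} gives the defect of $\omega(P,J)$. Applied to the link $(K_1,K_k)$, it also shows that
$\omega(P,K_k)$ has defect $npq\,l_{1k}^2$. The defects of $p^4$ and $p^2$ are $12p^2q^2$ and $0$.
Since $\lambda_{1k}l_{1k}=\lambda$, the defect of $f$ is
\[\lambda(npq\,U+p^2q^2\,V)-\lambda\,npq\sum_{k>1}l_{1k}w_{1k}-\lambda\,p^2q^2\,V=0.\]
By Lemma \ref{quadratic}, $f(P)=p^2f(K_1)=p^2\,\w(L)$.
\end{proof}

\section{Conway polynomial}

\begin{proposition}\label{conway}
Formula \eqref{explicit} holds for all $m\ge2$.
\end{proposition}

\begin{proof}
For $S\subset[m]$ let $\Phi^S$ be the result of substituting $h_i=h$ for $i\in S$ and $h_i=0$ for $i\notin S$
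in $\Phi_L$. We regard it as a power series in $z=\sh h$. In the sum $\sum_S(-1)^{m-|S|}\Phi^S$ every monomial of
$\Phi_L$ that misses a variable cancels. Hence this sum is $\omega(L)z^m$ plus terms of higher degree.
The summand $\Phi^\varnothing$ is constant. For $S\ne\varnothing$, Theorem \ref{basic}(a,c) gives
\[\Phi^S=\frac{\nabla_{L_S}(z)}z\prod_{j\notin S}\sh{l_{jS}h},\qquad\text{where}\quad
\sh{lh}=lz+\frac{l^3-l}{24}z^3+\dots.\]
Now compare the coefficients at $z^m$.
\end{proof}

From now on $m\ge3$ in all statements about $\w$.

\begin{corollary}\label{type}
The invariant $\w(L)$ is a polynomial in the $c_0(L_S)$ and $c_1(L_S)$, and has type $1+\frac{m(m+1)}2$.
\end{corollary}

\begin{proof}
The first claim follows from \eqref{def} and \eqref{explicit}, as $l_{jk}=c_0(K_j,K_k)$.
The coefficient of the Conway polynomial at $z^d$ has type $d$, and a product of invariants of types $d$ and $d'$
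has type $d+d'$ (see \cite{CDM}). So by \eqref{explicit}, $\omega(L)$ has type $m+1$ and $\omega(K_j,K_k)$ has
type $3$. Since $w_{jk}$ has type $m-1$, every summand of \eqref{def} has type $\binom m2+m+1$.
\end{proof}

\begin{corollary}\label{integer}
(a) $12\,\w(L)\in\Z$, and hence $2^{m-1}\cdot3\,\w(L)\in\Z$.

(b) If $m=3$, then $\w(L)\in\Z$.
\end{corollary}

\begin{proof}[Proof. (a)]
The number $\theta(l)=\frac{l^3-l}{24}$ lies in $\frac14\Z$ for every $l\in\Z$. So $4\omega$ is
integer-valued by \eqref{explicit}, and the claim follows from \eqref{def}.
\end{proof}

\begin{proof}[(b)]
Let $(a,b,c)=(l_{23},l_{13},l_{12})$ and $r=ab+bc+ca$. The sums below are over the cyclic shifts of $(a,b,c)$.
Modulo $\Z$, formula \eqref{explicit} gives $\omega(K_2,K_3)\equiv-2\theta(a)$ and
\[\omega(L)\equiv\sum c\,\big(\theta(a)+\theta(b)-\theta(a+b)\big)=-\tfrac14\lambda(a+b+c).\]
Using $\sum b^2c^2=r^2-2\lambda(a+b+c)$, we obtain%
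\footnote{The same expression appears in \cite[Corollary 1.8]{M2} as the value of Akhmetiev's invariant on
a standard link with linking numbers $a,b,c$.}
\[\w(L)\equiv-\frac{\lambda^2(a+b+c)}4+\sum b^2c^2\,\frac{a^3-a-\lambda}{12}=-\frac{\lambda\,r(r+1)}{12}.\]
Let $d$ be $3$ or $4$. If $d$ is coprime to $\lambda$, then each of $a,b,c$ is $\pm1$ modulo $d$, so $r$ is $3$ or
$-1$ modulo $d$, and $d\mid r(r+1)$. Otherwise $d$ divides $2\lambda$, which divides $\lambda\,r(r+1)$.
\end{proof}

\section{Crossing changes}\label{crossing}

Let $L_+$ and $L_-$ differ by the sign of a self-crossing of the first component, and let $(A,B,J)$ be
the oriented smoothing. Put $a_k=\lk(A,K_k)$ and $b_k=\lk(B,K_k)$, so that $l_{1k}=a_k+b_k$. Let
\[W=\sum a_{i_2}l_{i_2i_3}\cdots l_{i_{m-1}i_m}b_{i_m},\]
the sum being over all orderings $(i_2,\dots,i_m)$ of $\{2,\dots,m\}$.

\begin{lemma}\label{jump}
We have $\omega(L_+)-\omega(L_-)=W$ and $\w(L_+)-\w(L_-)=R$, where
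\[R=\lambda W-\sum_{k>1}\lambda_{1k}w_{1k}\,a_kb_k.\]
\end{lemma}

\begin{proof}
By Theorem \ref{basic}(b) the first difference is the coefficient of $\Phi_{(A,B,J)}$ at $h_2\cdots h_m$,
which is $W$ by Lemma \ref{lowest}. In particular, $\omega(K_1,K_k)$ changes by $a_kb_k$.
Now use \eqref{def}.
\end{proof}

We regard $R$ as a polynomial in the independent variables $a_k$, $b_k$ ($k>1$) and $l_{jk}$ ($1<j<k$).
Note that $\lk(A,B)$ is not among them.

\begin{corollary}\label{colored}
The invariant $\w$ has colored type $1$.
\end{corollary}

\begin{proof}
Switching a second self-crossing of any component of $L_\pm$ changes none of the variables of $R$.
\end{proof}

\begin{proposition}\label{homotopy}
The invariant $\w$ is not a link homotopy invariant plus an invariant of type $N=\frac{m(m+1)}2$.
\end{proposition}

\begin{proof}
The polynomial $R$ is homogeneous of degree $N$. It is nonzero: if $b_2=-1$ and all other variables equal $1$,
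then $l_{12}=0$ and $R=\lambda_{12}w_{12}$, which is positive because $m\ge3$.

Choose a nonzero term $\rho\prod_xx^{d_x}$ of $R$, where $x$ runs over the variables. Take a singular link whose
first component has one self-intersection, with lobes $A$ and $B$. For each $x$, create by finger moves $d_x$
double points between the two curves whose linking number is $x$. The value of $\w$ on the resulting singular link is the
finite difference of $R$ of order $d_x$ in each $x$, that is, $\rho\prod_xd_x!\ne0$. But this singular link has
$N+1$ double points, one of them a self-intersection. So all type $N$ invariants and all link homotopy
invariants vanish on it.
\end{proof}

\begin{proposition}\label{sublinks}
For $m=3,4$ there are two links with different values of $\w$ whose corresponding proper sublinks are
ambient isotopic.
\end{proposition}

\begin{proof}
Embed the complete graph on $[m]$ in a plane and thicken it to a planar surface, with a disk for each vertex and
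a band for each edge. Cut every band across the middle. The boundary is now an unlink, in which each component
has a finger pointing at each of the others. At each cut, clasp the two fingertips so as to get a prescribed
linking number $l_{jk}$. Finally, for $j<k$ put $t_{jk}$ full twists into the finger that points from $j$ to $k$.
A twist counts as positive if its crossings are positive; this depends only on its handedness, since the two sides
of a finger are oppositely directed. Call the result $L^t$.

In a sublink of $L^t$, the fingers pointing at deleted components can be retracted. A sublink with at most two
components is then independent of $t$, as the twists can be undone by rotating a disk. A sublink with three
components $i<j<k$ lies in a solid torus around the cycle $ijk$, and arises from the corresponding sublink of $L^0$
by $t_{ij}+t_{jk}+t_{ik}$ meridional twists of this solid torus. So it depends on $t$ only through this sum.

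Increasing $t_{jk}$ by $1$ switches a self-crossing of $K_j$ from negative to positive. The smoothing of
that crossing cuts off the fingertip, which has linking number $l_{jk}$ with $K_k$ and $0$ with each $K_i$,
$i\ne j,k$. Hence by Lemma \ref{jump}
\[\omega(L^t)-\omega(L^0)=\sum_{j<k}t_{jk}\,l_{jk}w_{jk}.\]
As the two-component sublinks agree, $\w(L^t)-\w(L^0)$ is $\lambda$ times this sum.

For $m=3$ take all $l_{jk}=1$, $t_{12}=1$ and $t_{13}=t_{23}=0$. Then $\w(L^t)-\w(L^0)=1$.
For $m=4$ take $l_{12}=2$, all other $l_{jk}=1$, and
\[t_{12}=t_{34}=1,\qquad t_{14}=t_{23}=-1,\qquad t_{13}=t_{24}=0.\]
Then $t_{ij}+t_{jk}+t_{ik}=0$ for all four triples, whereas $\w(L^t)-\w(L^0)=2\,(4+4-3-3)=4$.
\end{proof}

\end{document}
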